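# The complexity of approximating the trace distance between product quantum states

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the trace distance between two product quantum states given by their local density matrices. The best known polynomial-time guarantee is a factor of 4.73, due to He, Myrisiotis, Nie and Wan, who ask whether a relative approximation scheme exists. We give a deterministic scheme with relative error $\varepsilon$ and running time $2^{\tilde O(1/\varepsilon)}\mathrm{poly}(N)$, where $N$ is the input length. We also give a quantum algorithm with running time $\mathrm{poly}(N,1/\varepsilon)$. Finally, we prove that inverse-polynomial accuracy is DQC1-hard, already for qutrits. Thus, in contrast with product distributions, there is no classical fully polynomial scheme unless one-clean-qubit computation can be simulated classically.

## 1. Introduction

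The input consists of density matrices $\rho_i,\sigma_i\in\mathbb C^{d_i\times d_i}$, $1\le i\le n$, whose entries have rational real and imaginary parts. Its bit length is $N$. Put
$$\rho=\bigotimes_i\rho_i,\qquad \sigma=\bigotimes_i\sigma_i,\qquad D=\|\rho-\sigma\|_1 .$$
The trace distance $D/2$ determines the optimal probability of distinguishing $\rho$ from $\sigma$ by a measurement.

### Previous results

If every pair $\rho_i,\sigma_i$ commutes, then $D/2$ is the total variation distance between two product distributions. Computing it exactly is #P-hard [3]. Feng, Guo, Jerrum and Wang gave a fully polynomial randomized approximation scheme (FPRAS) [4], and Feng, Liu and Liu gave a deterministic one [5]. An FPRAS is now known for mixtures of product distributions as well [6].

For general product states, He, Myrisiotis, Nie and Wan [7] gave a deterministic 4.73-approximation. Their main open question is whether noncommuting product inputs admit a polynomial-time relative approximation scheme. General quantum algorithms for trace distance, such as [8], give additive error and have cost polynomial in the rank, which can be exponential here.

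### New results

Let $0<\varepsilon,\delta\le1/2$.

**Theorem 1.** A deterministic algorithm outputs $\hat D$ with $|\hat D-D|\le\varepsilon D$ in time $2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}\,\mathrm{poly}(N)$.

**Theorem 2.** A quantum algorithm outputs such a $\hat D$, with probability at least $2/3$, in time $\mathrm{poly}(N,1/\varepsilon)$.

The *normalized trace problem* asks for $2^{-n}\operatorname{Re}\operatorname{Tr}U$ to inverse-polynomial additive error, where $U$ is a given circuit of two-qubit gates on $n$ qubits. It is complete for the one-clean-qubit class DQC1 [9, 10] and is believed to be classically intractable.

**Theorem 3.** The normalized trace problem has a deterministic, nonadaptive, polynomial-time reduction to estimating $D$ to inverse-polynomial additive error, with all $d_i=3$. Hence $D$ has no classical FPRAS unless $\mathrm{DQC1}\subseteq\mathrm{BPP}$ as promise classes.

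Both algorithms use the following result. It also gives additive estimates for mixtures of $k$ product states.

**Theorem 4.** Let $P_j=\bigotimes_iP_{j,i}$, $1\le j\le k$, where the $P_{j,i}$ are arbitrary complex rational $d_i\times d_i$ matrices of total bit length $N$. Suppose $\sum_j\|P_j\|_1\le1$. Then $\|\sum_jP_j\|_1$ can be estimated to additive error $\delta$

- (a) deterministically, in time $(k/\delta)^{O(k/\delta)}\mathrm{poly}(N)$;
- (b) with probability at least $2/3$, in quantum time $\mathrm{poly}(N,1/\delta)$.

### Approach

Our estimator resembles that of Bhattacharyya, Gayen, Meel and Vinodchandran [1], which builds on Canonne and Rubinfeld [2]. They use the identity
$$d_{\rm TV}(P,Q)=\mathbb E_{x\sim P}\,(1-Q(x)/P(x))_+ .$$
The distance is the average of a *bounded* function of evaluated probabilities, and this average is *stable* when $P$ and $Q$ are replaced by surrogates that one can evaluate.

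Noncommuting states have no scalar likelihood ratio, but Section 2 constructs a matrix estimator with the same two properties. Its surrogates are spectrally truncated copies of the states. Section 3 evaluates the estimator in two ways. A quantum computer can sample and evaluate, as in [1]. A classical computer can use traces of words in complex powers of the states, which factor over the sites. Section 4 converts additive error into relative error, and Section 5 proves hardness.

**Conventions.** The norms $\|\cdot\|_p$ are Schatten norms, $\|\cdot\|$ is the operator norm, and $T_m$ is the Chebyshev polynomial of degree $m$. We use the standard facts that spectral and singular value decompositions of explicit rational matrices can be computed to $b$ bits in time $\mathrm{poly}(N,b)$ [11], and that their nonzero singular values are at least $2^{-\mathrm{poly}(N)}$.

## 2. A bounded estimator for the trace norm

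Let $A_1,\dots,A_k$ be Hermitian matrices with $\sum_j\|A_j\|_1\le1$, and let $A=\sum_jA_j$. For odd $m\ge3$, define
$$g(y)=1-\left(\frac{T_m(y)}{my}\right)^2=\sum_{\ell=2,4,\dots,2m-2}g_\ell\, y^\ell\qquad(|y|\le1).$$
For $|y|>1$ set $g(y)=g(1)=1-m^{-2}$. Let $c_m=\int_0^\infty g(y)y^{-2}dy$, an explicit rational number.

**Lemma 5.** We have
$$0\le g(y)\le\min(1,3m^2y^2),\qquad \int_{\mathbb R}|g'|\le24,\qquad c_m\ge\frac{3m}8,\qquad \sum_\ell|g_\ell|\le6^m .$$

*Proof.* For $0\le\theta\le\pi/2$ we have $g(\sin\theta)=1-\chi(\theta)^2$, where
$$\chi(\theta)=\frac{\sin m\theta}{m\sin\theta}=\frac1m\sum_{j=0}^{m-1}\cos((m-1-2j)\theta).$$
The sum shows that $|\chi|\le1$, $|\chi'|\le m$ and $1-\chi\le m^2\theta^2/2$. Since $\theta\le\frac\pi2\sin\theta$, the first claim follows.

The quotient shows that $|\chi|\le\pi/(2m\theta)$ and $|\chi'|\le2/\sin\theta\le\pi/\theta$. Therefore
$$\int_0^1|g'|\le\int_0^{1/m}2m\,d\theta+\int_{1/m}^\infty\frac{\pi^2}{m\theta^2}\,d\theta<12 .$$
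For $y\ge2/m$ we have $g(y)\ge3/4$, which gives the bound on $c_m$. Finally, the absolute values of the coefficients of $T_m$ sum to at most $(1+\sqrt2)^m$, and $(1+\sqrt2)^2<6$. ∎

A *cutoff* is an odd continuous function $\psi$ such that $\psi(a)=a$ for $|a|\le1/e$ and $|\psi(a)|\le\min(|a|,1)$ everywhere. Given a cutoff, put
$$Y_s=\frac1k\sum_{j=1}^k\psi(A_j/s),\qquad Z=\frac k{c_m}\int_0^\infty\operatorname{Tr}g(Y_s)\,ds. \tag{1}$$
Since $\|Y_s\|\le1$, the matrix $g(Y_s)$ is a polynomial in $Y_s$.

**Lemma 6.** $\big|Z-\|A\|_1\big|\le174k/m$.

*Proof.* A change of variable gives $\int_0^\infty g(x/s)\,ds=c_m|x|$. Hence
$$\|A\|_1=\frac k{c_m}\int_0^\infty\operatorname{Tr}g\big(A/(ks)\big)\,ds .$$
Let $r(s)$ be the total number of eigenvalues of $A_1,\dots,A_k$ whose modulus exceeds $s/e$. Then $Y_s-A/(ks)$ has rank at most $r(s)$, and $\int_0^\infty r(s)\,ds\le e$.

By interlacing, the eigenvalue counting functions of $Y_s$ and $A/(ks)$ differ by at most $r(s)$ everywhere. Integrating their difference against $g'$ gives
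$$\big|\operatorname{Tr}g(Y_s)-\operatorname{Tr}g(A/(ks))\big|\le24\,r(s).$$
The total error is at most $24ek/c_m\le64ek/m<174k/m$. ∎

## 3. Evaluating the estimator: proof of Theorem 4

Let $m$ be the least odd integer that is at least $\max(10^4,200k/\delta)$. Set
$$A_j=\frac12\begin{pmatrix}0&P_j\\P_j^*&0\end{pmatrix}.$$
Then $\|A_j\|_1=\|P_j\|_1$ and $\|A\|_1=\|\sum_jP_j\|_1$.

### 3.1 The classical algorithm

**The evaluation oracle.** For a singular value decomposition $P=\sum_x s_x|u_x\rangle\langle v_x|$ with all $s_x>0$, write
$$P^{[z]}=\sum_xs_x^z|u_x\rangle\langle v_x| .$$
This is an entire function of $z$, and $(P\otimes P')^{[z]}=P^{[z]}\otimes P'^{[z]}$. For even $\ell$ and a word $w\in[k]^\ell$, let
$$\mathcal W_w(z)=\operatorname{Tr}\big(A_{w_1}^{[z_1]}\cdots A_{w_\ell}^{[z_\ell]}\big),\qquad \operatorname{Re}z_r>0,\quad\sum_rz_r=1 .$$
Hölder's inequality with exponents $1/\operatorname{Re}z_r$ gives
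$$|\mathcal W_w(z)|\le\prod_r\|A_{w_r}\|_1^{\operatorname{Re}z_r}\le1. \tag{2}$$
Multiplying out the block matrices gives
$$\mathcal W_w(z)=\frac12\prod_i\operatorname{Tr}\big(P_{w_1,i}^{[z_1]}(P_{w_2,i}^*)^{[z_2]}\cdots\big)+\frac12\prod_i\operatorname{Tr}\big((P_{w_1,i}^*)^{[z_1]}P_{w_2,i}^{[z_2]}\cdots\big), \tag{3}$$
where the adjoints alternate. So $\mathcal W_w(z)$ can be computed by local linear algebra.

**An integral formula.** Expanding (1) yields
$$Z=\frac k{c_m}\sum_\ell g_\ell\,k^{-\ell}\sum_{w\in[k]^\ell}I_w,\qquad I_w=\int_0^\infty\operatorname{Tr}\prod_{r=1}^\ell\psi(A_{w_r}/s)\,ds .$$
If every $I_w$ is known within $6^{-m}$, Lemma 5 gives $Z$ within $3k/m$. By Lemma 6, this suffices.

Let $\xi$ be the mean of $m$ independent uniform variables on $[0,1]$. We use the cutoff $\psi(a)=\operatorname{sgn}(a)\,\mathbb E\min(|a|,e^{-\xi})$. For $0<\operatorname{Re}z<1$, direct integration on each eigenspace gives
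$$\int_0^\infty\psi(A_j/s)s^{z-1}ds=\kappa(z)A_j^{[z]},\qquad \kappa(z)=\frac1{z(1-z)}\left(\frac{1-e^{-(1-z)/m}}{(1-z)/m}\right)^m. \tag{4}$$
The $m$-th power here equals $\mathbb Ee^{-(1-z)\xi}$, so its modulus is at most 1. For $\frac1{2\ell}\le\operatorname{Re}z\le\frac34$ and $t=\operatorname{Im}z$, it follows that
$$|\kappa(z)|\le\frac{8\ell}{1+t^2}\min\big(1,(2m/|t|)^m\big). \tag{5}$$

Mellin inversion of (4) gives $\psi(A_j/s)=\frac1{2\pi}\int_{\mathbb R}\kappa(z)s^{-z}A_j^{[z]}dt$ with $z=1/\ell+it$. Substitute this for the first $\ell-1$ factors in $I_w$, and integrate over $s$ by applying (4) to the last factor. Fubini's theorem applies by (5) and the bound $\|\psi(A_j/s)\|\le\min(1,1/s)$. We obtain
$$I_w=\int_{\mathbb R^{\ell-1}}G(t)\,dt,\qquad G(t)=(2\pi)^{1-\ell}\,\mathcal W_w(z)\prod_{r=1}^\ell\kappa(z_r),$$
where $z_r=1/\ell+it_r$ for $r<\ell$, and $z_\ell=1-\sum_{r<\ell}z_r$.

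**Quadrature.** We use the following theorem [12, Theorem 5.1]. Suppose $f$ is analytic in the strip $|\operatorname{Im}t|<a$, tends to zero uniformly at infinity there, and satisfies $\int|f(t+iy)|\,dt\le M$ for $|y|<a$. Then
$$\Big|h\sum_{j\in\mathbb Z}f(hj)-\int f\Big|\le\frac{2M}{e^{2\pi a/h}-1}.$$

Give any one variable $t_r$ an imaginary part of modulus at most $1/(2\ell)$. All the numbers $\operatorname{Re}z_1,\dots,\operatorname{Re}z_\ell$ then stay in $[\frac1{2\ell},\frac34]$. By (2) and (5),
$$|G(t)|\le(8\ell)^\ell\prod_{r<\ell}\frac1{2\pi(1+(\operatorname{Re}t_r)^2)} .$$
Take $h=m^{-3}$. Both the integral and the trapezoidal sum of $1/(2\pi(1+t^2))$ are at most 1. Replace the integrals by trapezoidal sums one variable at a time. Since $\ell\le2m$, the total error is at most
$$\frac{4m(16m)^{2m}}{e^{\pi m^2/2}-1}.$$
By (5), discarding all grid points with some $|t_r|>m^4$ costs at most
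$$2m(16m)^{2m}(2/m^3)^m=2m(512/m)^m .$$
For $m\ge10^4$, each of these two errors is below $6^{-m}/3$.

At most $(2m^7+1)^{2m}$ grid points remain, and there are at most $m\,k^{2m}$ words. It is enough to evaluate each summand to additive error $m^{-O(m)}$, which (3) and (4) allow in time $\mathrm{poly}(N,m)$. The total time is $m^{O(m)}\mathrm{poly}(N)$. This proves (a).

### 3.2 The quantum algorithm

Pad the local factors with zeros so that their dimensions are powers of two. The $A_j$ then have dimension $d=2^{O(N)}$. Now use the cutoff $\psi(a)=\operatorname{sgn}(a)\min(|a|,1)$.

Restrict the integral in (1) to $1/d\le s\le m^2$, and call the result $Z'$. The omitted lower range contributes at most $k/c_m\le3k/m$. The omitted upper range contributes at most $8/m$, because $\operatorname{Tr}g(Y_s)\le3m^2\|Y_s\|_1^2\le3m^2/(ks)^2$. Thus $|Z'-\|A\|_1|\le185k/m$, and it suffices to estimate $Z'$ within $\delta/20$.

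Let $p(y)=g(y)/y$. By Lemma 5, $|p|\le2m$ on $[-1,1]$. Choose a pair $(a,v)$ from the eigenpairs of $A_1,\dots,A_k$ with probability $|a|$; with the leftover probability, the sample has value zero. Independently choose $\ln s$ uniformly in $[-\ln d,2\ln m]$. Expanding the first factor of $\operatorname{Tr}(Y_s\,p(Y_s))$ shows that
$$Z'=\frac{\ln(dm^2)}{c_m}\;\mathbb E\Big[\operatorname{sgn}(a)\min\Big(1,\frac s{|a|}\Big)\langle v|p(Y_s)|v\rangle\Big]. \tag{6}$$

Write $P_j=U_j\Sigma_jV_j^*$, with each factor a tensor product of local matrices. Then $A_j$ is diagonalized by $(U_j\oplus V_j)(\mathsf H\otimes I)$, where $\mathsf H$ is the Hadamard gate. Its eigenvalues are $\pm\frac12$ times products of local singular values.

We can therefore sample $(a,v)$ site by site and prepare $|v\rangle$. We can also block-encode $\psi(A_j/s)$, that is, implement it as the top-left block of a unitary. To do so, change to the eigenbasis, compute the eigenvalue reversibly, rotate an ancilla, and uncompute. A uniform superposition over $j$ then block-encodes $Y_s$.

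Quantum singular value transformation [13] converts a block encoding of a Hermitian $Y$ into one of $q(Y)$, for any real polynomial $q$ with $|q|\le1/2$ on $[-1,1]$. It uses $O(\deg q)$ calls and polynomial additional time, and achieves any inverse-polynomial error when the input encoding has a sufficiently small inverse-polynomial error. Apply it to $q=p/(4m)$. A Hadamard test produces a $\pm1$ variable with mean $\langle v|p(Y_s)|v\rangle/(4m)$.

The resulting estimator of (6) has modulus at most $4m\ln(dm^2)/c_m=O(N+\log m)$. So polynomially many samples, implemented to inverse-polynomial precision, suffice. This proves (b). ∎

## 4. Relative error: proofs of Theorems 1 and 2

The distance $D$ may be exponentially small. As in [7], we isolate a first-order term, though a different one. Put $\Delta_i=\rho_i-\sigma_i$ and
$$R(z)=\bigotimes_i(\sigma_i+z\Delta_i)=\sum_{j\ge0}z^jL_j,\qquad\beta=\|L_1\|_1 .$$
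Then $L_0=\sigma$ and $\rho-\sigma=\sum_{j\ge1}L_j$.

**Lemma 7.** For all $j\ge1$ we have $\|L_j\|_1\le(e\beta)^j$. If $D<1/40$, then $\beta\le2D$.

*Proof.* We use the standard random-partition form of decoupling. For a set $J$ of sites, let
$$L^J=\sum_{i\in J}\Delta_i\otimes\bigotimes_{i'\in J\setminus\{i\}}\sigma_{i'} .$$
Since $\operatorname{Tr}\Delta_i=0$, this is a partial trace of $L_1$. Hence $\|L^J\|_1\le\beta$.

Assign each site independently and uniformly to one of $j$ classes $J_1,\dots,J_j$. A fixed set of $j$ sites meets every class with probability $j!/j^j$. Therefore
$$\mathbb E\big[L^{J_1}\otimes\cdots\otimes L^{J_j}\big]=\frac{j!}{j^j}L_j .$$
The first claim follows from $j^j/j!\le e^j$.

For $0\le t\le1$, the matrix $R(t)$ is a mixture of states that use $\rho_i$ on some sites and $\sigma_i$ on the others. Contractivity of the partial trace gives $\|R(t)-\sigma\|_1\le D$. If $x=t\beta\le1/20$, the first claim implies
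$$D\ge x-\frac{(ex)^2}{1-ex}\ge\frac x2 .$$
If $\beta>1/20$, we may take $x=1/20$ and get $D\ge1/40$. Otherwise $t=1$ gives $\beta\le2D$. ∎

**Lemma 8.** Suppose we are given a power of two $u$ with $D\le u\le2$ and $u\ge2^{-O(N)}$. Then $D$ can be estimated within $\delta u$ by one call to Theorem 4, with $O(\log(1/\delta))$ terms and accuracy $\delta/128$.

*Proof.* If $u>1/64$, use the two terms $\rho/2$ and $-\sigma/2$.

Otherwise put $\lambda=1/(12u)\ge2$. Lemma 7 gives $\lambda^j\|L_j\|_1\le2^{-j}$, so $\|R(z)\|_1\le2$ whenever $|z|=\lambda$. Let $k=\lceil\log_2(100/\delta)\rceil$ and $\omega=e^{2\pi i/k}$, and define
$$\alpha_a=\frac1k\sum_{j=1}^{k-1}(\lambda\omega^a)^{-j},\qquad \tilde R=\sum_{a=0}^{k-1}\alpha_aR(\lambda\omega^a).$$
The coefficient of $L_j$ in $\tilde R$ is zero if $k$ divides $j$, and is $\lambda^{j-(j\bmod k)}$ otherwise. It equals 1 for $1\le j<k$, and differs from 1 by at most $\lambda^{j-1}$ for $j\ge k$. Hence
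$$\|\tilde R-(\rho-\sigma)\|_1\le2^{1-k}/\lambda\le\delta u/4 .$$
Moreover,
$$\sum_a|\alpha_a|\,\|R(\lambda\omega^a)\|_1\le4/\lambda=48u .$$

Apply Theorem 4 to the $k$ tensor products that make up $\tilde R/(50u)$. First round their local factors so that the sum of the trace-norm errors of these products is at most $\delta/200$; this needs $\mathrm{poly}(N,k)$ bits. After multiplying the answer by $50u$, the error is at most $\delta u(1/4+1/4+50/128)<\delta u$. ∎

We can now state the algorithm. If $\rho_i=\sigma_i$ for all $i$, output zero. Otherwise $D\ge\max_i\|\Delta_i\|_1\ge2^{-O(N)}$. Start with $u=2$ and apply Lemma 8 with $\delta=1/8$.

- If the estimate is at most $3u/8$, then $D\le u/2$. Halve $u$ and repeat.
- Otherwise $D>u/4$. Apply Lemma 8 with $\delta=\varepsilon/4$ and output the result.

There are $O(N)$ rounds, and the final error is at most $\varepsilon D$. Theorem 4(a) gives Theorem 1. Theorem 4(b), with each call amplified by taking medians, gives Theorem 2. ∎

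## 5. Hardness: proof of Theorem 3

The notation in this section is independent of the preceding ones. The letters $X$ and $Z$ denote Pauli matrices, and real constants are computed to polynomially many bits. For Hermitian $A$, let $n_-(A)$ be the number of negative eigenvalues, and put
$$\operatorname{neg}(A)=\tfrac12(\|A\|_1-\operatorname{Tr}A)=\int_0^\infty n_-(A+sI)\,ds. \tag{7}$$
This function is 1-Lipschitz in the trace norm.

### 5.1 An intermediate problem

An instance of the *slice problem* consists of positive integers $a,a_1,\dots,a_n,b_1,\dots,b_n$, a number $\mu\ge0$, and real numbers $c(t)$ for the integers $t$ with $|t|\le b:=\sum_ib_i$. All these numbers have polynomially bounded magnitude. On $n$ qubits, define
$$h=\sum_ia_i|1\rangle\langle1|_i,\qquad F=\sum_ib_iX_i .$$
Let $\Pi$ project onto the eigenspace $h=a$, which we call the slice. Let $s_j$ be the singular values of the restriction of $c(F)$ to the slice, viewed as a map into the whole space. The task is to estimate $2^{-n}\Sigma(\mu)$ to inverse-polynomial additive error, where
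$$\Sigma(\mu)=\sum_j(s_j-\mu)_+ .$$

**Lemma 9.** The normalized trace problem reduces nonadaptively to the slice problem.

*Proof.* **Step 1: a clock Hamiltonian.** We adapt the cyclic clock construction; see [14, 15] for its use in DQC1-hardness proofs.

Add one qubit and replace each gate $V$ by $\operatorname{Re}V\otimes I+\operatorname{Im}V\otimes XZ$, with real and imaginary parts taken entrywise. This map is multiplicative and preserves the real part of the normalized trace. So we may assume that $U$ consists of real orthogonal three-qubit gates on $n_0$ *data* qubits.

Adjoin a *central* register. Call an operator *simple* if it has the form
$$K_0\otimes I+\sum_{j=1}^{n_0}\big(K_j^+\otimes|1\rangle\langle0|_j+K_j^-\otimes|0\rangle\langle1|_j\big), \tag{8}$$
where the $K$'s are real matrices on the central register.

Start with three central qubits. Real gates on them are simple. So are controlled-$X_j$ and controlled-$(XZ)_j$ with a central control, and their product is controlled-$Z_j$. Conjugating this by a central Hadamard gate gives a CNOT from data qubit $j$ to the central qubit. We thus have CNOTs in both directions, and hence swaps.

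Swap the operands of each gate into the central register, apply the gate, and swap back. This gives $I_8\otimes U=U_r\cdots U_1$ with every $U_t$ simple and orthogonal. Pad with identities so that $r\ge2$ is a power of two.

Add a clock $\mathbb C^r$ to the central register and put
$$Q=\sum_{t=0}^{r-1}|t+1\bmod r\rangle\langle t|\otimes U_{t+1},\qquad H=\tfrac12(Q+Q^{\mathsf T}).$$
Then $H$ is simple and $\|H\|\le1$. Since $Q$ is orthogonal, $T_r(H)=(Q^r+Q^{-r})/2$. The $r$ diagonal blocks of $Q^r$ are conjugates of $I_8\otimes U$. Hence
$$\operatorname{Tr}T_r(H)=8r\operatorname{Tr}U. \tag{9}$$

**Step 2: embedding $H$ in a slice.** For a data string $x$, let $e(x)=\sum_jjx_j$. Consider labels $y=(\zeta,\beta)\in\{0,1\}^m$, where $\zeta$ indexes the central basis and $\beta=\beta(y)$ is a binary counter large enough to hold $e(x)$. The number $2^m$ is polynomially bounded.

Introduce $4m+1$ *control* qubits $(p;u,u',v,v')$, where $p$ is one bit and the other four fields are $m$-bit integers. Impose the linear equations
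$$u+u'=(2^m-1)(1-p),\qquad v+v'=(2^m-1)p,\qquad \beta(u)+\beta(v)=e(x). \tag{10}$$
Writing $\bar y$ for the bitwise complement, the solutions of the first two equations are exactly the strings
$$[0,y]=(0;y,\bar y,0,0),\qquad[1,y]=(1;0,0,y,\bar y).$$
The third equation fixes the counter. So the solutions of (10) are indexed by triples $(p,\zeta,x)$. Let $\Pi$ project onto their span.

For a real $2^m\times2^m$ matrix $M$, define
$$\Phi(M)=\sum_{y,y'}M_{y'y}\,X^{[0,y]\oplus[1,y']},$$
where $X^w$ flips the bits in the support of $w$. The string $[0,y]\oplus[1,y']$ has first bit 1 and determines both $y$ and $y'$. Thus $\Phi(M)$ has entry $M_{y'y}$ between $[0,y]$ and $[1,y']$, and entry zero between two codewords with the same $p$.

Write $H$ in the form (8). Let $S_j$ add $j$ to the counter, giving the zero vector on overflow. Put
$$\tilde H=\Phi(K_0\otimes I)\otimes I+\Phi\Big(\sum_j\big(K_j^+\otimes S_j+K_j^-\otimes S_j^{\mathsf T}\big)\Big)\otimes\sum_{j=1}^{n_0}X_j .$$
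Flipping $x_j$ from 0 to 1 increases $e(x)$ by $j$. Between solutions of (10), it therefore selects exactly the term $K_j^+$. The reverse flip selects $K_j^-$. So the compression of $\tilde H$ to the range of $\Pi$ is $X\otimes H$.

**Step 3: the required form.** Write (10) as $E_1=E_2=E_3=0$, with integer affine forms $E_i$ in the bits. Choose a polynomially bounded integer $\Lambda$ exceeding the sum of the absolute values of all their coefficients, constants included. Then (10) is equivalent to
$$E_1+\Lambda E_2+\Lambda^2E_3=0,$$
and every bit has a nonzero coefficient in this equation. Complement the bits whose coefficients are negative. This is conjugation by $X$ gates, so it leaves $\tilde H$ unchanged. Now $\Pi$ projects onto a slice on $n=n_0+4m+1$ qubits with all $a_i>0$. Also $a>0$, because there is more than one solution.

The matrix $\tilde H$ is diagonal in the Hadamard basis. Its eigenvalue depends only on the $X$-eigenvalues of the control qubits and on the eigenvalue of $\sum_{j\le n_0}X_j$. Set $b_i=1$ on the data qubits, and give the control qubits the weights $(n_0+1)2^l$, $0\le l\le4m$. The eigenvalue of $F$ then determines all these quantities. So $\tilde H=f(F)$ for a function $f$ that can be tabulated in polynomial time; set $f=0$ off the spectrum of $F$.

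Choose a polynomially bounded $R\ge\max(2,\max|f|)$ and let $c=\sqrt{R+f}$. The $s_j^2$ are the eigenvalues of the compression of $c(F)^2$, so the numbers $s_j^2-R$ are the eigenvalues of $X\otimes H$.

Put $\phi(s)=T_r(s^2-R)$ and $s_\pm=\sqrt{R\pm1}$. Since $T_r$ is even, (9) and Taylor's formula give
$$16r\operatorname{Tr}U=\sum_j\phi(s_j)=\phi(s_-)\operatorname{rank}\Pi+\phi'(s_-)\Sigma(s_-)+\int_{s_-}^{s_+}\phi''(\mu)\Sigma(\mu)\,d\mu .$$
Here $\operatorname{rank}\Pi=16r2^{n_0}$, and $2^{n-n_0}$ is polynomially bounded. The function $2^{-n}\Sigma$ is 1-Lipschitz and vanishes at $s_+$. By Markov's polynomial inequality, $\phi',\phi'',\phi'''$ are polynomially bounded on $[s_-,s_+]$. A Riemann sum with polynomially many inverse-polynomially accurate values of $2^{-n}\Sigma$ therefore estimates $2^{-n_0}\operatorname{Tr}U$. ∎

### 5.2 Product states simulate Schur complements

Suppose each site is an orthogonal sum of a *ground* space and an *excited* space, the latter of no larger dimension. *Sector $j$* is the subspace in which exactly $j$ sites are excited. Let $d$ be the dimension of sector 0.

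Let $B=\sum_iB_i$ be a sum of Hermitian operators, one on each site, and let $B_{jj'}$ be its blocks between sectors. Assume $B_{00}\succeq I/2$. Give each site a weight $w_i>0$, and let $W$ act on sector 1 as multiplication by the weight of the excited site. Define
$$S=W^{1/2}\big(B_{11}-B_{10}B_{00}^{-1}B_{01}\big)W^{1/2}. \tag{11}$$

**Lemma 10.** Let $M\ge\max(1,\sum_i\|B_i\|,\sum_iw_i)$ and $0<\eta<1$. One can compute $\operatorname{neg}(S)/d$ within $\eta$ from one estimate of $\|\rho-\sigma\|_1$ with additive error $1/\mathrm{poly}(M/\eta)$. Here $\rho,\sigma$ are efficiently constructible product states on the given sites and one additional qutrit.

*Proof.* Let $0<\gamma\le1/(2M)$. Let $\tau_i$ equal $I$ on the ground space and $\gamma w_iI$ on the excited space. Put
$$\tau=\bigotimes_i\tau_i,\qquad \alpha=\bigotimes_i\tau_i^{1/2}(I+\gamma^2B_i)\tau_i^{1/2},\qquad L=\tau^{1/2}B\tau^{1/2}.$$
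All local factors of $\alpha$ and $\tau$ are positive definite. If $P_j$ projects onto sector $j$, then $\operatorname{Tr}\tau P_j\le d(\gamma M)^j/j!$. Consequently
$$\operatorname{Tr}\tau\le3d,\qquad\operatorname{Tr}\tau P_{\ge1}\le2d\gamma M,\qquad\operatorname{Tr}\tau P_{\ge2}\le d\gamma^2M^2 .$$
Since $\|\bigotimes_i(I+\gamma^2B_i)-I-\gamma^2B\|\le\gamma^4M^2$, we have
$$\|\alpha-\tau-\gamma^2L\|_1\le3d\gamma^4M^2. \tag{12}$$

Let $L'$ be the compression of $L$ to sectors 0 and 1. The operator $B$ changes the sector by at most one, so $L-L'=P_{\ge2}LP_{\ge1}+P_1LP_{\ge2}$. Hölder's inequality gives
$$\|L-L'\|_1\le2M\sqrt{\operatorname{Tr}(\tau P_{\ge2})\operatorname{Tr}(\tau P_{\ge1})}\le3dM^{5/2}\gamma^{3/2}. \tag{13}$$

For $s\ge0$, the sector-0 block of $L'+\gamma sI$ is positive definite. Taking its Schur complement and dividing by $\gamma$ shows that $n_-(L'+\gamma sI)$ equals the number of negative eigenvalues of
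$$sI+W^{1/2}\big(B_{11}-B_{10}(B_{00}+\gamma sI)^{-1}B_{01}\big)W^{1/2}.$$
We have $0\preceq B_{00}^{-1}-(B_{00}+\gamma sI)^{-1}\preceq4\gamma sI$. So this matrix lies between $S+sI$ and $S+(1+4\gamma M^3)sI$. By (7),
$$\frac{\gamma\operatorname{neg}(S)}{1+4\gamma M^3}\le\operatorname{neg}(L')\le\gamma\operatorname{neg}(S).$$
Also $\operatorname{neg}(S)\le(M+2M^2)\operatorname{Tr}W\le3dM^3$. Combining these bounds with (12) and (13) gives
$$\big|\gamma^{-3}\operatorname{neg}(\alpha-\tau)-\operatorname{neg}(S)\big|\le18\,dM^6\sqrt\gamma. \tag{14}$$
Take $\gamma=(\eta/(36M^6))^2$, so that the right side is $d\eta/2$.

It remains to normalize. Let $p=\operatorname{Tr}\alpha$ and $q=\operatorname{Tr}\tau$. Both are products of local traces, and $p+q\le9d$. Define
$$\rho=\frac\alpha p\otimes\frac{\operatorname{diag}(p,q,0)}{p+q},\qquad\sigma=\frac\tau q\otimes\frac{\operatorname{diag}(q,0,p)}{p+q}.$$
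Then
$$\|\rho-\sigma\|_1=1+\frac{\|\alpha-\tau\|_1}{p+q}=\frac{2p+2\operatorname{neg}(\alpha-\tau)}{p+q}.$$
By (14), additive error $\eta\gamma^3/9$ in this quantity suffices. Finally, replace the local states by nearby rational density matrices. This changes the distance by at most the sum of the local trace-norm errors, to which we allot half of the error budget. ∎

### 5.3 A perturbation lemma

The next lemma is a trace-norm form of first-order degenerate perturbation theory. Its proof uses the Schrieffer–Wolff rotation; see [16].

**Lemma 11.** Let $A,V$ be Hermitian. Suppose every nonzero eigenvalue of $A$ has modulus at least $\Gamma>0$, and $\|V\|\le\Gamma$. Let $E_-$ and $E_0$ project onto the negative eigenspace and the kernel of $A$. Then
$$\big|\operatorname{neg}(A+V)-\operatorname{neg}(A)+\operatorname{Tr}(E_-V)-\operatorname{neg}(E_0VE_0)\big|\le2\|V\|_2^2/\Gamma .$$

*Proof.* Split $V=V_d+V_o$ into its block-diagonal and off-diagonal parts with respect to the negative, zero and positive eigenspaces of $A$. Since $\|V_d\|\le\Gamma$,
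$$\operatorname{neg}(A+V_d)=\operatorname{neg}(A)-\operatorname{Tr}(E_-V)+\operatorname{neg}(E_0VE_0).$$

Work in an eigenbasis of $A$, with eigenvalues $\lambda_x$. Put $\Omega_{xy}=V_{xy}/(\lambda_x-\lambda_y)$ when $x,y$ lie in different blocks, and $\Omega_{xy}=0$ otherwise. Then $\Omega$ is anti-Hermitian, $[\Omega,A]=-V_o$, and $\|\Omega\|_2\le\|V\|_2/\Gamma$. For $0\le t\le1$,
$$\frac d{dt}\Big(e^{t\Omega}(A+V_d+tV_o)e^{-t\Omega}\Big)=e^{t\Omega}[\Omega,V_d+tV_o]e^{-t\Omega}.$$
This has trace norm at most $2\|\Omega\|_2\|V\|_2$. So $A+V_d$ is within $2\|V\|_2^2/\Gamma$, in trace norm, of a unitary conjugate of $A+V$. ∎

### 5.4 From the slice problem to qutrits

Fix an instance of the slice problem. Let $\theta>0$ be a small parameter, with $\theta b\le1/2$. We use two kinds of sites.

- For each $i\le n$, take a qutrit with ground states $|0\rangle,|1\rangle$, excited state $|2\rangle$, and weight 1. With $X_i=|0\rangle\langle1|+|1\rangle\langle0|$, its operator is
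$$\theta b_iX_i+\sqrt{a_i/a}\,\big(|2\rangle\langle1|+|1\rangle\langle2|\big)+\theta\mu|2\rangle\langle2| .$$
- For each integer $t$ with $|t|\le b$, take an auxiliary qubit with ground state $|0\rangle$, excited state $|1\rangle$, and weight $1/\theta$. Its operator is
$$(-1-\theta t+\theta^2\mu)|1\rangle\langle1|+\theta^{3/2}c(t)X .$$

Let $B$ be the identity plus the sum of these operators. The identity can be absorbed into any one site.

Sector 0 is $\mathcal G=(\mathbb C^2)^{\otimes n}$, and $B_{00}=I+\theta F\succeq I/2$. Sector 1 is the direct sum of a part where a qutrit is excited and a part $\bigoplus_t\mathcal G$ where an auxiliary qubit is excited. Define maps from $\mathcal G$ into these two parts by
$$Cu=\big(\sqrt{a_i/a}\,|2\rangle\langle1|_i\,u\big)_i,\qquad C'u=(c(t)u)_t .$$
Note that $C^*C=h/a$. Put $\tilde F=\bigoplus_i(F-b_iX_i)$ on the first part and $A'=\bigoplus_t(F-tI)$ on the second. The definitions give
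$$W^{1/2}B_{10}=\begin{pmatrix}C\\\theta C'\end{pmatrix},\qquad W^{1/2}B_{11}W^{1/2}=\begin{pmatrix}I+\theta\tilde F&0\\0&A'\end{pmatrix}+\theta\mu I .$$
Expanding $(I+\theta F)^{-1}$ in (11), we get $S=A+\theta V+\mathcal E$, where
$$A=\begin{pmatrix}I-CC^*&0\\0&A'\end{pmatrix},\qquad V=\mu I+\begin{pmatrix}\tilde F+CFC^*&-CC'^*\\-C'C^*&0\end{pmatrix}.$$
Here $\|V\|\le\mathrm{poly}$, $\|\mathcal E\|\le\theta^2\,\mathrm{poly}$, and sector 1 has dimension at most $2^n\,\mathrm{poly}$. These polynomial bounds depend on the slice instance but not on $\theta$.

Every eigenvalue of $A$ is an integer multiple of $1/a$. The kernel of its first block is the image of the slice under $C$, which is an isometry on the slice. The kernel of its second block is the image of the isometry $Ju=(F_tu)_t$, where $F_t$ projects onto the eigenspace $F=t$.

We now compress $V$ to this kernel. First,
$$\Pi C^*(\tilde F+CFC^*)C\Pi=\Pi\Big(\sum_i\frac{a_i}a|1\rangle\langle1|_i(F-b_iX_i)+F\Big)\Pi=0,$$
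because every term flips exactly one qubit and hence changes $h$. Second,
$$J^*C'C^*C\Pi=J^*C'\Pi=c(F)\Pi .$$
The compression is therefore
$$\mu I-\begin{pmatrix}0&\Pi c(F)\\c(F)\Pi&0\end{pmatrix}.$$
Its eigenvalues are $\mu\pm s_j$ and $\mu$. Since $\mu\ge0$, the value of $\operatorname{neg}$ on it is exactly $\Sigma(\mu)$.

For $\theta\|V\|\le1/a$, Lemma 11 now gives
$$\operatorname{neg}(S)=\operatorname{neg}(A)-\theta\operatorname{Tr}(E_-V)+\theta\,\Sigma(\mu)\pm2^n\theta^2\,\mathrm{poly}.$$
Let $S_0$ be obtained from the same construction with $c$ replaced by zero. This leaves $A$ unchanged. It also leaves $\operatorname{Tr}(E_-V)$ unchanged, since $E_-$ is block diagonal and $c$ occurs only in the off-diagonal blocks of $V$. The term $\Sigma(\mu)$ becomes zero. Thus
$$\left|\frac{\operatorname{neg}(S)-\operatorname{neg}(S_0)}{\theta\,2^n}-\frac{\Sigma(\mu)}{2^n}\right|\le\theta\,\mathrm{poly}.$$

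Choose an inverse-polynomial $\theta$ small enough for the desired accuracy. Apply Lemma 10 to $S$ and to $S_0$ with $\eta=\theta^2$; the parameter $M$ is polynomially bounded. This solves the slice problem with two trace-distance queries of inverse-polynomial additive accuracy. Every site has dimension at most three, and the qubit sites can be embedded in qutrits.

Together with Lemma 9, this gives the reduction. Since $D\le2$, an FPRAS would supply the required additive estimates. Theorem 3 follows. ∎

## 6. Remaining questions

Theorems 1 and 2 hold for all local dimensions, and Theorem 3 holds for every local dimension at least three. We do not know whether products of qubit states admit a classical FPRAS. We also have not determined the optimal classical dependence on $\varepsilon$.
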